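\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{A criterion for the equivariant Gersten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

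\begin{abstract}
We determine the flat affine group schemes in equal characteristic whose equivariant $K$-theory satisfies the Gersten conjecture over all regular semi-local rings. They are those for which Serre's decomposition maps are bijective. In particular, the conjecture holds for every reductive group scheme, split or not, over every regular semi-local ring containing a field. In characteristic zero, a smooth affine group scheme with connected fibers satisfies the criterion exactly when the unipotent radicals of its fibers have locally constant dimension. We also prove the conjecture with arbitrary finite coefficients for reductive group schemes over unramified regular semi-local rings of mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Gersten's conjecture predicts that the $K$-groups of a regular local ring are resolved by the $K$-groups of its residue fields. For rings containing a field, this is a theorem of Quillen \cite{Quillen} and Panin \cite{Panin2}. To state the equivariant version, let $A$ be a regular semi-local domain with fraction field $F$, and let $G$ be a flat affine group scheme over $A$. For a noetherian $A$-algebra $B$, we write $G^G(B)$ for the $K$-theory of the $G_B$-modules which are finitely generated over $B$, and $K^G(B)$ for the $K$-theory of those which are also projective over $B$. We put $R_B(G) = K^G_0(B)$. The question is whether the sequences
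\begin{equation}\label{eqn:Gersten}
0 \to G^G_i(A) \to K^G_i(F) \to \bigoplus_{{\rm ht}\,\fp = 1} K^G_{i-1}(k(\fp))
\to \bigoplus_{{\rm ht}\,\fp = 2} K^G_{i-2}(k(\fp)) \to \cdots
\end{equation}
are exact.

Krishna \cite[Theorem~1.1]{Krishna} proved this when $A$ is essentially of finite type over a field and $G$ is split, connected and reductive. His proof works by restriction to a split maximal torus. He deduced that $R_A(G) \cong R_F(G)$, which Serre \cite{Serre} had shown for discrete valuation rings. Throughout, $G$ acts trivially on $A$; the analogue for non-trivial actions fails already for $\Z/2$ ({\sl cf.} \cite[Section~6]{HRO}).

We show that the implication can be reversed, and for arbitrary $G$. If $\sO$ is a discrete valuation ring (dvr), we always write $E$ for its fraction field, $k$ for its residue field and $\pi$ for a uniformizer. Reduction of stable lattices defines Serre's {\sl decomposition map} $d : R_E(G) \to R_k(G)$. We consider the following condition on a flat affine group scheme $G$ over a scheme $S$.
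\begin{itemize}
\item[(S)] {\sl For every complete dvr $\sO$ over $S$ with separably closed residue field, the map $d : R_E(G) \to R_k(G)$ is bijective.}
\end{itemize}
Here and below, a ring over $S$ is a ring together with an arbitrary morphism from its spectrum to $S$.

\begin{thm}\label{thm:main}
Let $S$ be a scheme over a field and let $G$ be a flat affine group scheme over $S$. The following are equivalent.
\begin{enumerate}
\item[$(i)$] The sequence \eqref{eqn:Gersten} is exact for every regular semi-local domain $A$ over $S$ and every $i$.
\item[$(ii)$] The map $G^G_i(A) \to K^G_i(F)$ is injective for $i = 0, 1$ and every complete regular local ring $A$ over $S$ of dimension at most four.
\item[$(iii)$] $G$ satisfies {\rm (S)}.
\end{enumerate}
\end{thm}

The group scheme is not assumed to be smooth, connected or of finite type. The first consequence removes both the splitting and the finiteness hypothesis from Krishna's theorem.

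\begin{cor}\label{cor:reductive}
Let $A$ be a regular semi-local domain containing a field. Let $G$ be a reductive group scheme over $A$ or, more generally, an extension of a finite \'etale group scheme of order invertible in $A$ by a reductive one. Then $K^G_i(A) \cong G^G_i(A)$ and \eqref{eqn:Gersten} is exact for all $i$.
\end{cor}

In characteristic zero, one might expect the same for all smooth affine group schemes ({\sl cf.} the remark after \cite[Corollary~2.2]{Krishna}). This is false, and for connected fibers the answer is the following.

\begin{cor}\label{cor:zero}
Let $S$ be a locally noetherian $\mathbb Q$-scheme and let $G$ be a smooth affine group scheme over $S$ with connected fibers. The conditions of Theorem~\ref{thm:main} hold if and only if the dimension of the unipotent radical of $G_s$ is a locally constant function of $s \in S$.
\end{cor}

We now allow mixed characteristic. The groups of Corollary~\ref{cor:reductive} satisfy (S) over any base (Proposition~\ref{prop:reductive}), so the next three results apply to them, with $K^G(A)$ in place of $G^G(A)$. The first is the main step towards Theorem~\ref{thm:main}.

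\begin{thm}\label{thm:structure}
Let $A$ be a regular noetherian domain of finite dimension with fraction field $F$, and let $G$ be a flat affine group scheme over $A$ which satisfies {\rm (S)}. For each simple $G_F$-module $V$, there is an Azumaya algebra $\sD_V$ over a connected finite \'etale $A$-algebra such that
\[
G^G(A) \simeq \bigoplus_V K(\sD_V).
\]
Moreover, \eqref{eqn:Gersten} is the direct sum of the Gersten sequences of the algebras $\sD_V$, and the same holds with finite coefficients.
\end{thm}

\begin{cor}\label{cor:K0}
If $A$ is any regular semi-local domain and $G$ satisfies {\rm (S)}, then $G^G_0(A) \to R_F(G)$ is an isomorphism.
\end{cor}

Call a regular ring $A$ {\sl unramified} if $A/pA$ is regular for every prime number $p$. This includes the regular rings containing a field.

\begin{thm}\label{thm:mixed}
Let $A$ be an unramified regular semi-local domain and let $G$ be a flat affine group scheme over $A$ which satisfies {\rm (S)}. Then \eqref{eqn:Gersten} is exact for $K$-theory with $\Z/m$-coefficients, for every $m \ge 1$.
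\end{thm}

For the trivial group, this is due to Gillet \cite{Gillet}, Gillet and Levine \cite{GiL} and Geisser and Levine \cite{GeL}; see also \cite{Skalit}. The classical sequence is a retract of \eqref{eqn:Gersten} for every $G$. Hence Feld's counterexample \cite{Feld} shows that Theorem~\ref{thm:mixed} does not extend to ramified rings. An integral counterexample over a ramified ring is given in \cite{OpenAI}. We do not prove the integral form of Theorem~\ref{thm:mixed}. It contains the classical conjecture for unramified dvr's, which to our knowledge is open.

For reductive $G$, the generic fibers of the $\sD_V$ are the algebras of Tits \cite{Tits}, up to Morita equivalence. In the geometric case over a field, the Gersten conjecture for Azumaya algebras is due to Colliot-Th\'el\`ene and Ojanguren \cite{CO} for constant algebras and to Panin and Suslin \cite{PS} in general. Gille and Panin \cite{GP} proved its analogue for hermitian Witt groups, also in mixed characteristic. In Section~\ref{sec:Azumaya} we obtain the version we need by combining the method of these papers with those of \cite{Gillet, GiL, Panin1, Panin2, Suslin}.

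\section{Some Preliminaries}
All $K$-theory spectra are connective. We write $X/m$ for the smash product of a spectrum $X$ with the mod $m$ Moore spectrum. The group scheme $G$ is always flat and affine. Over a noetherian ring, every $G$-module is the union of its finitely generated $G$-submodules ({\sl cf.} \cite[Section~1.5]{Serre}).

Let $L$ be a field. For a simple $G_L$-module $V$, put $D_V = \End_G(V)^{\rm op}$. By d\'evissage, $K^G(L) \simeq \bigoplus_V K(D_V)$. The coordinate ring of $G_L$ is a union of finite dimensional coalgebras. The theory of finite dimensional algebras therefore gives the following, for any field extension $L'/L$.
\begin{itemize}
\item[$(*)$] The functor $V \otimes_{D_V} -$ identifies the finitely generated $D_V \otimes_L L'$-modules with a full subcategory of $G_{L'}$-modules closed under subquotients. Every simple $G_{L'}$-module lies in exactly one of these subcategories.
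\end{itemize}
In particular, $R_L(G) \to R_{L'}(G)$ is injective, and it is bijective if and only if every $V_{L'}$ is simple. If $D_V \otimes_L L'$ is semisimple, then so is $V_{L'}$.

Let $A$ be a noetherian domain of finite dimension. Let $\sM^G_q(A)$ be the category of finitely generated $G_A$-modules supported in codimension at least $q$. Localization and d\'evissage give fiber sequences
\begin{equation}\label{eqn:fiber}
K(\sM^G_{q+1}(A)) \to K(\sM^G_q(A)) \to \bigoplus_{{\rm ht}\,\fp = q} K^G(k(\fp)),
\end{equation}
and these define \eqref{eqn:Gersten}. The sequences \eqref{eqn:Gersten} are all exact if and only if the first map in \eqref{eqn:fiber} is zero on homotopy groups for all $q$ ({\sl cf.} \cite[Section~7.5]{Quillen}). The same construction applies to the categories $\sM_q(\sD)$ of modules over a finite $A$-algebra $\sD$, and to finite coefficients.

Suppose we are given finite $A$-algebras $\sD_\alpha$ and finitely generated $G_A$-modules $M_\alpha$. Assume that $\sD_\alpha$ acts on $M_\alpha$ from the right by $G$-endomorphisms, and that $M_\alpha$ has finite projective dimension over $\sD_\alpha$. The functors $M_\alpha \otimes^{\mathbb L}_{\sD_\alpha} -$ between the bounded derived categories commute with localization and do not enlarge supports. By the theorem of the heart \cite{Barwick}, the $K$-theory of $\sM_q$ is that of the bounded complexes with homology in $\sM_q$. We thus get compatible maps from the direct sum of the sequences \eqref{eqn:fiber} for the $\sD_\alpha$ to the sequences \eqref{eqn:fiber} for $G$. On the last terms, they are sums of maps
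\[
\Phi_\fp : \bigoplus_\alpha G(\sD_\alpha \otimes_A k(\fp)) \to K^G(k(\fp)).
\]
Descending induction on $q$ gives the following.

\begin{lem}\label{lem:compare}
If every $\Phi_\fp$ is a weak equivalence, then $G^G(A) \simeq \bigoplus_\alpha G(\sD_\alpha)$, and the Gersten sequence of $G$ is the direct sum of those of the $\sD_\alpha$, with integral or finite coefficients. \qed
\end{lem}

\begin{cor}\label{cor:constant}
Suppose that $G$ is defined over a subfield $L$ of $A$. Then $G^G(A) \simeq \bigoplus_V G(D_V \otimes_L A)$, compatibly with the Gersten sequences, where $V$ runs over the simple $G_L$-modules.
\end{cor}
\begin{proof}
Take $M_V = V \otimes_L A$, which is free over $D_V \otimes_L A$, and use $(*)$ and d\'evissage.
\end{proof}

Over a dvr $\sO$, the decomposition map is characterized by
\begin{equation}\label{eqn:d}
d[P_E] = [P/\pi P] - [\ker(\pi : P \to P)]
\end{equation}
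for finitely generated $G_\sO$-modules $P$ ({\sl cf.} \cite[Th\'eor\`eme~2]{Serre}). It commutes with extensions of dvr's. If $\sO$ is complete, the limit over the finite extensions of $E$ is a map $\ov d : R_{\ov E}(G) \to R_{\ov k}(G)$, where $\ov E$ and $\ov k$ are algebraic closures.

\begin{lem}\label{lem:S}
Condition {\rm (S)} holds if and only if the following two conditions hold.
\begin{enumerate}
\item[(S1)] For every separably closed field $L$ over $S$, the simple $G_L$-modules are absolutely simple.
\item[(S2)] For every complete dvr over $S$ with algebraically closed residue field, $\ov d$ is bijective.
\end{enumerate}
In this case, $D_V$ is a separable algebra for every simple module $V$ over every field over $S$. Moreover, if $\sO$ is as in {\rm (S)}, the simple $G_E$-modules are absolutely simple.
\end{lem}
\begin{proof}
Assume (S). Then (S2) follows by passing to the limit. For (S1), let $L$ be separably closed of characteristic $p > 0$ and let $a \in L \setminus L^p$. Let $\sO$ be the completion of $L[t]$ at $(t^p - a)$. Then $E/L$ is separable, whereas each $D_V$ is a purely inseparable field extension of $L$. So $D_V \otimes_L E$ is a field, and $R_L(G) \to R_E(G)$ is bijective. Composing with $d$, we see that $R_L(G) \to R_{L(a^{1/p})}(G)$ is bijective. By iteration, $R_L(G) \cong R_{\ov L}(G)$, which is (S1).

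Condition (S1) implies that $D_V$ becomes a product of matrix algebras over a separable closure, so it is separable. For $\sO$ as in (S), the maps $d$, $\ov d$ and $R_k(G) \to R_{\ov k}(G)$ are bijective. Hence so is $R_E(G) \to R_{\ov E}(G)$, which gives the last assertion.

Conversely, assume (S1) and (S2), and let $\sO$ be as in (S). Embedding $\sO$ in a complete dvr with algebraically closed residue field, we see that $\ov d : R_{\ov E}(G) \to R_{\ov k}(G) = R_k(G)$ is bijective. It remains to show that a simple $G_E$-module $V$ is absolutely simple. The group ${\rm Aut}(\ov E/E)$ acts trivially on $\ov k$, and hence on $R_{\ov E}(G)$. So the separable algebra $D_V$ is central, say of dimension $e^2$, and $V_{\ov E} = V_0^{\oplus e}$ with $V_0$ simple.

We claim that $d[V]$ is divisible by $e^2$. Let $P \subset V$ be a stable lattice and let $C$ be the coordinate ring of $G_\sO$. The algebra $C^* = \Hom_\sO(C, \sO)$ acts on $P$, and its action on $V$ commutes with $D_V$. It surjects onto $\Hom_k(C/\pi, k)$, since $\sO$ is complete and each $C/\pi^i$ is free over $\sO/\pi^i$. Let $W_1, \dots, W_s$ be the distinct composition factors of $P/\pi P$. They are absolutely simple, so the image $\Lambda$ of $C^*$ in $\End_\sO(P)$ surjects onto $\prod_j \End_k(W_j)$. As $\Lambda$ is finite over $\sO$, a rank one idempotent of the $j$-th factor lifts to an idempotent $\epsilon \in \Lambda$. The multiplicity of $W_j$ in $P/\pi P$ equals $\dim_E \epsilon V$, and $\epsilon V$ is a vector space over $D_V$. This proves the claim.

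Since $d[V] = e\, \ov d[V_0]$ and $\ov d[V_0]$ is part of a basis of $R_k(G)$, we get $e = 1$.
\end{proof}

\section{Reduction to Azumaya Algebras}
We prove Theorem~\ref{thm:structure} in this section. The first step is to show that the algebras $D_V$ are unramified.

\begin{lem}\label{lem:unramified}
Assume {\rm (S)}. Let $\sO$ be any complete dvr over $S$ and let $V$ be a simple $G_E$-module. Then the center $Z$ of $D_V$ is unramified over $E$, and the Brauer class of $D_V$ comes from the valuation ring of $Z$.
\end{lem}
\begin{proof}
Let $E^{\rm nr}$ be the maximal unramified extension of $E$ and let $\breve E$ be its completion. By Lemma~\ref{lem:S}, $D_V \otimes_E \breve E$ is a product of matrix algebras over $\breve E$. The scheme of isomorphisms with such a product is smooth and $E^{\rm nr}$ is henselian, so the same holds over $E^{\rm nr}$. Hence $Z$ is unramified. Regarding $V$ as a $G_Z$-module, we may assume that $Z = E$.

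Choose a finite unramified Galois extension $E'/E$ which splits $D_V$. Let $\Gamma$ be its Galois group, $v$ its valuation and $k'$ its residue field. Then $V_{E'}$ is a multiple of an absolutely simple module $V_0$. For $\sigma \in \Gamma$, choose a $\sigma$-semilinear $G$-automorphism $\phi_\sigma$ of $V_0$. We have $\phi_\sigma \phi_\tau = c_{\sigma,\tau} \phi_{\sigma\tau}$ with $c_{\sigma,\tau} \in E'^\times$, and the cocycle $c$ represents the class of $D_V$ up to sign. It suffices to arrange that $c$ takes values in the units.

Let $k_s$ be the residue field of $\breve E$, and consider the composite
\[
\lambda : R_{k'}(G) \to R_{k_s}(G) \xrightarrow{d^{-1}} R_{\breve E}(G) \to \Z,
\]
where the last map is the coefficient of $V_0$. It is $\Gamma$-invariant, and $\lambda(d[V_0]) = 1$. For stable lattices $P_1, P_2$ in $V_0$, put
\[
\nu(P_1, P_2) = \lambda\big([P_1/P_3] - [P_2/P_3]\big),
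\]
where $P_3$ is any stable lattice contained in both. We have
\[
\nu(P_1,P_2) + \nu(P_2,P) = \nu(P_1,P), \qquad \nu(\phi_\sigma P_1, \phi_\sigma P_2) = \nu(P_1,P_2),
\]
and $\nu(P, aP) = v(a)$ for $a \in E'^\times$. Fix $P$ and rescale each $\phi_\sigma$ so that $\nu(P, \phi_\sigma P) = 0$. Then $\nu(P, \phi_\sigma\phi_\tau P) = 0$, and therefore $v(c_{\sigma,\tau}) = 0$.
\end{proof}

A bijective decomposition map need not send simple modules to simple modules, as reductive groups in mixed characteristic show. The next lemma deals with this. It uses correspondences between separable algebras, as in \cite{MP}.

Let $L$ be a field with separable closure $L_s$ and Galois group $\Gamma$. For a separable $L$-algebra $B$, let $X_B$ be the finite $\Gamma$-set of simple $B \otimes L_s$-modules. Then $K_0(B)$ is a subgroup of finite index in $\Z[X_B]^\Gamma$. A {\sl correspondence} from $B$ to $C$ is an element of $K_0(C \otimes B^{\rm op})$. Correspondences are composed by tensor product, and they act on all $K$-groups. A correspondence is determined by its matrix $\Z[X_B] \to \Z[X_C]$. Taking $L$-linear duals of bimodules gives a correspondence from $C$ to $B$ with the transposed matrix.

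\begin{lem}\label{lem:conservative}
Let $(B_i)$ and $(C_j)$ be families of separable $L$-algebras. Let $\phi_{ji}$ be correspondences from $B_i$ to $C_j$, almost all zero for each fixed $i$. If the induced map $\bigoplus_i \Z[X_{B_i}] \to \bigoplus_j \Z[X_{C_j}]$ is bijective, then so is $\phi : \bigoplus_i K_n(B_i) \to \bigoplus_j K_n(C_j)$ for every $n$.
\end{lem}
\begin{proof}
Suppose first that $n = 0$. Then $\phi$ is a rational isomorphism of free abelian groups, so it suffices to prove that it is injective modulo each prime $\ell$. By the transfer argument, we may replace $\Gamma$ by a Sylow pro-$\ell$ subgroup. Splitting the $C_j$ into factors, we may then assume that they are simple. Each $\F_\ell[X_{C_j}]$ now has a one dimensional socle, and so it is indecomposable.

Let $B$ be the product of finitely many of the $B_i$. The map $\phi$ identifies $\F_\ell[X_B]$ with a direct summand of a finite sum of the modules $\F_\ell[X_{C_j}]$. By the Krull--Schmidt exchange property, there is a product $C$ of finitely many of the $C_j$ such that the component $f$ of $\phi$ from $B$ to $C$ induces an isomorphism $\F_\ell[X_B] \cong \F_\ell[X_C]$. So the matrix of $f$ is square, and its determinant $\delta$ is prime to $\ell$. By the Cayley--Hamilton theorem, some integral polynomial $g$ in $f^t f$ satisfies $g f^t f = \delta^2$. Hence $f$, and with it $\phi$, is injective on $K_0(B)/\ell$.

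For general $n$, fix $j_0$ and apply the case $n = 0$ to the families $B_i \otimes C_{j_0}^{\rm op}$ and $C_j \otimes C_{j_0}^{\rm op}$. We find that the identity correspondence of $C_{j_0}$ lifts through $\phi$. These lifts form a matrix of correspondences $\psi$, with finitely many non-zero entries in each column, such that $\phi\psi = 1$. The equality $\psi\phi = 1$ can be checked over $L_s$, where it is clear.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:structure}:}
Let $V$ be a simple $G_F$-module. The algebra $D_V$ is separable. Let $A_V$ be the integral closure of $A$ in its center. If $E$ is the completion of $F$ at a prime of height one, then $D_V \otimes_F E$ is a product of matrix algebras over division algebras to which Lemma~\ref{lem:unramified} applies. By the purity of the branch locus, $A_V$ is therefore finite \'etale over $A$. Moreover, the class of $D_V$ is unramified at all height one primes of $A_V$, as this can be tested after completion.

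On a regular noetherian domain, a generic Brauer class which is unramified in codimension one comes from $H^2_{\text{\'et}}(-, \mathbb G_m)$ by \cite{Ces}, and it is represented by an Azumaya algebra by \cite{Gabber}. We thus get an Azumaya $A_V$-algebra $\sD_V$ with $\sD_V \otimes_A F \cong M_r(D_V)$ for some $r$. Choose a finitely generated $A$-submodule $M_V \subset V^{\oplus r}$ which spans it over $F$ and is stable under $G$ and $\sD_V$. The ring $\sD_V$ has finite global dimension. By Lemma~\ref{lem:compare}, it suffices to show that each $\Phi_\fp$ is a weak equivalence. This is clear for $\fp = 0$, so let $\fp \neq 0$.

Let $B$ be a noetherian $A$-algebra and $N$ a finitely generated $\sD_V \otimes_A B$-module. Then $\Tor_j^{\sD_V}(M_V, N)$ is a finitely generated $G_B$-module, the action of $G$ being obtained from a projective resolution of $N$ over $\sD_V$. The alternating sum of these modules defines a map
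\[
\chi_B : \bigoplus_V G_0(\sD_V \otimes_A B) \to G^G_0(B),
\]
which commutes with flat extensions of $B$.

Put $L = k(\fp)$ and $B_V = \sD_V \otimes_A L$, a separable $L$-algebra. On $B_V$-modules, the functor $\Tor_j^{\sD_V}(M_V, -)$ equals $T_j \otimes_{B_V} -$, where $T_j = \Tor_j^{\sD_V}(M_V, B_V)$. The socle filtration of the $G_L$-module $T_j$ is stable under $B_V$. Its graded pieces are sums of modules $W \otimes_{D_W} Q$, where $W$ is a simple $G_L$-module and $Q$ is a $(D_W, B_V)$-bimodule. We apply the additivity theorem, first to the truncations of $M_V \otimes^{\mathbb L}_{\sD_V} -$ and then to these filtrations. It shows that
\[
\Phi_\fp : \bigoplus_V K_n(B_V) \to \bigoplus_W K_n(D_W)
\]
is given by a matrix of correspondences between separable algebras. Over $L_s$, this matrix is $\chi_{L_s}$. By Lemma~\ref{lem:conservative}, we only have to show that $\chi_{L_s}$ is bijective.

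Choose a complete dvr $\sO$ with separably closed residue field which contains and dominates $A_\fp$. Then $F \subset E$, and we may take $L_s \subset k$. Each $\sD_V \otimes_A \sO$ is a product of matrix algebras over $\sO$. So the sources of $\chi_\sO$, $\chi_E$, $\chi_k$ and $\chi_{L_s}$ are identified by base change. For a projective $\sD_V \otimes_A \sO$-module $N$, the long exact Tor sequence of $0 \to N \xrightarrow{\pi} N \to N/\pi N \to 0$ and \eqref{eqn:d} give $\chi_k[N/\pi N] = d\chi_E[N_E]$. The map $\chi_E$ is bijective by $(*)$, and $d$ is bijective by (S). Hence $\chi_k$ is bijective. Finally, $R_{L_s}(G) \cong R_k(G)$ by (S1), and so $\chi_{L_s}$ is bijective.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:K0}:}
The map is the direct sum of the maps $K_0(\sD_V) \to K_0(\sD_V \otimes_A F)$. These are surjective by localization. They are injective because finitely generated projective modules over an Azumaya algebra with connected semi-local center are determined by their rank \cite{DeMeyer}.
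\hfill$\square$

\section{Gersten Conjecture for Azumaya Algebras}\label{sec:Azumaya}
Our goal in this section is the following.

\begin{prop}\label{prop:Azumaya}
Let $\sD$ be an Azumaya algebra over a regular semi-local domain $A$. Its Gersten sequences are exact with integral coefficients if $A$ contains a field, and with $\Z/m$-coefficients for every $m$ if $A$ is unramified.
\end{prop}

The first two lemmas are needed only in mixed characteristic. For $\sD = \sO$, the next one is due to Suslin \cite{Suslin} and Panin \cite{Panin1}; see \cite{SY} for division algebras over local fields. We follow their method.

\begin{lem}\label{lem:continuity}
Let $\sD$ be an Azumaya algebra over a complete dvr $\sO$ of characteristic zero. Then $K(\sD)/m \to \holim_i K(\sD/\pi^i)/m$ is a weak equivalence.
\end{lem}
\begin{proof}
We may assume that $m = \ell$ is prime. Homology is taken with coefficients in $\F_\ell$. Put $D = \sD \otimes_\sO E$.

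{\sl Step 1.} Let $R$ be the henselization of a smooth $E$-variety at a rational point, and let $\Gamma(R)$ be the kernel of $GL(D \otimes R) \to GL(D)$. We claim that $\widetilde H_*(\Gamma(R)) = 0$.

The functors $X \mapsto K_n(D \otimes \sO_X, \Z/\ell)$ on smooth $E$-schemes are homotopy invariant, and the transfers along finite flat maps make them pseudo pretheories. The rigidity theorem for torsion functors of this kind ({\sl cf.} \cite[Theorem~1.1]{HRO}, for the trivial group) says that they have the same value on $R$ and $E$. So the split surjection $GL(D \otimes R) \to GL(D)$ is a homology isomorphism. By the Hochschild--Serre spectral sequence, it suffices to show that $GL(D)$ acts trivially on $H_*(\Gamma(R))$.

Put $J = D \otimes \fm_R$ and $\Gamma_r = 1 + M_r(J)$. Conjugation by an elementary matrix $e_{a,r+1}(x)$ or $e_{r+1,a}(x)$, with $a \le r$, maps $\Gamma_r$ into a subgroup $\Gamma_r \ltimes J^r$ of $\Gamma_{r+1}$, as a section of the projection to $\Gamma_r$. This projection is a homology isomorphism, because $J$ is a $\mathbb Q$-vector space. So these matrices, which generate $E_{r+1}(D)$, fix the image of $H_*(\Gamma_r)$. Thus $E(D)$ acts trivially. So does $GL(D)$, since $g \in GL_r(D)$ acts on $\Gamma_r$ in the same way as $g \oplus g^{-1} \in E_{2r}(D)$.

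{\sl Step 2.} Put $\Gamma_r(i) = 1 + \pi^i M_r(\sD)$. We claim that, given $r$ and $n$, there is $r' \ge r$ with the following property: for every $j \ge 1$, there is $i \ge j$ such that $\Gamma_r(i) \to \Gamma_{r'}(j)$ is zero on $H_q$ for $1 \le q \le n$.

Regard $GL_r(D)$ as an algebraic group over $E$, and let $R_q$ be the henselization of its $q$-th power at the identity. The tautological points give a chain $u_q = [g_1|\cdots|g_q]$ in the bar complex of $\Gamma(R_q)$. The face maps give homomorphisms $\partial_a^* : R_{q-1} \to R_q$, and $\partial u_q = \sum_a (-1)^a \partial_a^* u_{q-1}$. Starting with $c_0 = 0$, we choose $(q+1)$-chains $c_q$ of $\Gamma(R_q)$ such that
\[
\partial c_q = u_q - \sum_a (-1)^a \partial_a^* c_{q-1} \qquad (q \ge 1).
\]
This is possible by Step~1, as the right side is a cycle by induction. The chains $c_1, \dots, c_n$ involve finitely many matrices, of some size $r'$. These are germs of $E$-analytic functions with value $1$ at the identity. For large $i$, they define maps $\Gamma_r(i)^q \to \Gamma_{r'}(j)$ which satisfy the above identities. Evaluating the $c_q$ gives the required chain homotopy.

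{\sl Step 3.} We claim that $H_n(GL(\sD)) \to \{H_n(GL(\sD/\pi^i))\}_i$ is an isomorphism of pro-groups. Choose $r_0$ in the range of homological stability for $H_n$ over all semi-local rings \cite{vdK}. Given $j$, Step~2 provides $r_0 \le \dots \le r_n$ and $i_0 \ge \dots \ge i_n = j$ such that the successive maps between the Hochschild--Serre spectral sequences of
\[
1 \to \Gamma_{r_s}(i_s) \to GL_{r_s}(\sD) \to GL_{r_s}(\sD/\pi^{i_s}) \to 1
\]
vanish on $E^2_{a,b}$ for $1 \le b \le n$. A class in $H_n(GL_{r_0}(\sD))$ which vanishes modulo $\pi^{i_0}$ has filtration at most $n-1$, and each map lowers its filtration. Hence it is stably zero. A class in $E^2_{n,0}$ survives to one more page after each map. Hence its image in $H_n(GL_{r_n}(\sD/\pi^j))$ lifts to $H_n(GL_{r_n}(\sD))$. This proves the claim.

{\sl Step 4.} The fiber $\Psi_i$ of $K(\sD) \to K(\sD/\pi^i)$ is a connected spectrum. We apply Step~3 and the Serre spectral sequences of the principal fibrations
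\[
\Omega^\infty \Psi_i \to BGL(\sD)^+ \to BGL(\sD/\pi^i)^+.
\]
By induction on $q$, they show that $\{\widetilde H_q(\Omega^\infty \Psi_i)\}_i$ is pro-zero. Fix $j$ and $n$. The space $\Omega^\infty \tau_{\le n}(\Psi_j/\ell^2)$ has finitely many non-zero homotopy groups, all killed by a power of $\ell$. By obstruction theory, the map to it from $\Omega^\infty \Psi_i$ is null-homotopic for large $i$. Since $\ell^2$ is zero on the mod $\ell$ Moore spectrum, $\Psi_j \to \Psi_j/\ell^2$ is injective on $\pi_n(-, \Z/\ell)$. Hence $\{\pi_n(\Psi_i, \Z/\ell)\}_i$ is pro-zero, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:lifting}
Let $\sD$ be an Azumaya algebra over a henselian dvr $\sO$ of mixed characteristic $(0,p)$. Then $K_n(\sD, \Z/m) \to K_n(\sD/\pi, \Z/m)$ is surjective for all $n$ and $m$.
\end{lem}
\begin{proof}
The completion of $\sO$ is a filtered colimit of smooth $\sO$-algebras \cite{Popescu}, and $k$-points of such algebras lift to $\sO$. So we may assume that $\sO$ is complete, and also that $m$ is a prime power. If $m$ is prime to $p$, then $K(\sD/\pi^i)/m$ is independent of $i$, and Lemma~\ref{lem:continuity} finishes the proof.

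Let $m$ be a power of $p$. For a finite separable extension $k'/k$, let $\sO'$ be the corresponding unramified extension of $\sO$, and put
\[
T(k') = \holim_i TC(\sD \otimes \sO'/\pi^i)/m, \qquad \ov T(k') = TC(\sD \otimes k')/m.
\]
By Lemma~\ref{lem:continuity} and McCarthy's theorem \cite{McCarthy}, the map $K(\sD)/m \to K(\sD/\pi)/m$ is a homotopy pull-back of $T(k) \to \ov T(k)$. It suffices to show that the latter is surjective on homotopy groups.

On commutative rings, $TC/m$ satisfies \'etale hyperdescent ({\sl cf.} \cite{GH} and \cite[Section~5]{CM}). The $TC$ of an Azumaya algebra is a retract of that of its Severi--Brauer scheme, compatibly with base change. Hence $T$ and $\ov T$ are hypersheaves on the \'etale site of $k$. Let $\sT_n$ and $\ov\sT_n$ be their homotopy sheaves. Since ${\rm cd}_p(k) \le 1$, we have an exact sequence
\[
0 \to H^1(k, \sT_{n+1}) \to \pi_n T(k) \to H^0(k, \sT_n) \to 0,
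\]
and similarly for $\ov T$.

When $\sO'$ splits $\sD$, the $\sO'$-linear Morita equivalence between $\sD \otimes \sO'$ and $\sO'$ is unique up to isomorphism. So the map of sheaves $\sT_n \to \ov\sT_n$ is the same as for $\sD = \sO$. In that case, the trace identifies $\ov\sT_n$ with the \'etale sheaf associated to $K_n(-, \Z/m)$ ({\sl cf.} \cite{GH} and \cite[Section~6]{CMM}). By \cite{GeL} and \cite{BK}, this is the logarithmic de Rham--Witt sheaf, and its group of sections over $k'$ is $K^M_n(k')/m$. Symbols lift to $K_n(\sO')$, so $\sT_n(k') \to \ov\sT_n(k')$ is surjective for all $k'$. This gives surjectivity on $H^0$ and, since ${\rm cd}_p(k) \le 1$, also on $H^1$. The lemma follows.
\end{proof}

For the rest of this section, we fix integral or $\Z/m$-coefficients. For a noetherian scheme $Y$ over the base of $\sD$, let $h_n(Y)$ be the $n$-th $K$-group, with these coefficients, of the coherent $\sD_Y$-modules. The next lemma is the device used in \cite{Gillet} and \cite{GiL}.

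\begin{lem}\label{lem:vanish}
Let $\sD$ be an Azumaya algebra over the spectrum $U$ of a noetherian semi-local ring, and let $Z \subset U$ be a closed subscheme. Let $Y \to U$ be affine and quasi-finite, with scheme-theoretic image $Z'$. Suppose that $\delta : Z \to Y$ is a $U$-morphism which identifies $Z$ with an effective Cartier divisor on $Y$. Then the composite $h_n(Y) \xrightarrow{\delta^*} h_n(Z) \to h_n(Z')$ is zero.
\end{lem}
\begin{proof}
By Zariski's main theorem, $Y$ is open in a finite $Z'$-scheme $\ov Y$. Then $Z$ is closed in $\ov Y$ and disjoint from $Y_\infty = (\ov Y \setminus Y)_{\rm red}$. As $\ov Y$ is semi-local, the ideal of $Z$ has a generator $t$, and units on $Y_\infty$ lift to units on $\ov Y$. So we may assume that $t = 1$ on $Y_\infty$.

For $y \in h_n(Y)$, consider the boundary of $\{t\} \cdot y \in h_{n+1}(Y \setminus Z)$ in $h_n(Z) \oplus h_n(Y_\infty)$. We use the compatibility of localization sequences with products. The first component, computed on $Y$, is $\pm\delta^* y$. The second, computed on $\ov Y \setminus Z$, is $\pm\{t|_{Y_\infty}\} \cdot \partial y = 0$. Hence $\delta^* y$ vanishes in $h_n(\ov Y)$, and therefore in $h_n(Z')$.
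\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:Azumaya}:}
We call a ring {\sl good} if the Gersten sequences of $\sD$ over it are exact. Let $\Lambda$ be $\Z$ or $\F_p$, according to the characteristic of $A$.

{\sl Step 1.} Suppose that $U = \Spec(A)$ is the semi-localization, at a finite set $\Sigma$, of an integral smooth affine $\Lambda$-scheme $X$ of relative dimension $e$. We may assume that $\sD$ is defined on $X$. Let $Z \subset U$ be a non-empty reduced closed subscheme of codimension at least $q+1$. Assume that its closure $W$ in $X$ contains no irreducible component of a fiber of $X$ over $\Lambda$. We claim that any $z \in h_n(Z)$ vanishes on a closed subscheme of $U$ of codimension at least $q$. After shrinking $X$, we may assume that $z$ comes from $h_n(W)$.

We first find, after further shrinking, a smooth map $X \to \mathbb A^{e-1}_\Lambda$ which is quasi-finite on $W$. Specialize each point of $\Sigma$ to a closed point $x$ of $X$. The local ring at $x$ of the fiber of $X$ is regular of dimension $e$, with finite residue field, and $W$ cuts out a subscheme of dimension less than $e$ in it. By prime avoidance, its maximal ideal $\fm_x$ contains elements $t_1, \dots, t_{e-1}$ which are independent modulo $\fm_x^2$ and cut this subscheme down to an artinian or empty one. These conditions depend only on the $t_j$ modulo a power of $\fm_x$. So we can choose functions $t_j$ on $X$ which satisfy them at all the points $x$. The resulting map has the required properties near these points, and hence near $\Sigma$.

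Put $Y_0 = W \times_{\mathbb A^{e-1}} U$. It is quasi-finite over $U$ and is a localization of a smooth curve over $W$. The diagonal $\delta : Z \to Y_0$ is an effective Cartier divisor. Since $W \times_{\mathbb A^{e-1}} X$ has dimension $\dim W + 1$, the closure $Z'$ of the image of $Y_0$ in $U$ has codimension at least $q$.

The pull-backs of $\sD$ to $Y_0$ from $W$ and from $U$ agree on $Z$, and the scheme of isomorphisms between them is smooth and affine over $Y_0$. By \cite[Tag~07M7]{Stacks}, there is an affine \'etale map $Y \to Y_0$, which is an isomorphism over $Z$, such that the identification on $Z$ extends to $Y$. The flat pull-back from $W$ now gives a class $y \in h_n(Y)$ with $\delta^* y = z$. Lemma~\ref{lem:vanish} proves the claim.

{\sl Step 2.} We show that $A$ is good if it is as in Step~1 and satisfies the hypothesis of the proposition. The assumption on $W$ is automatic if $q \ge 1$ or if $A$ contains a field. So it remains to show that $h_n(A) \to h_n(F)$ is injective when $A$ contains no field and the coefficients are finite.

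Let $R$ be the semi-localization of $A$ at the finitely many height one primes which contain a prime number. By Step~1, $h_n(A) \to h_n(R)$ is injective. Let $\fm$ be a maximal ideal of the Dedekind domain $R$. By Lemma~\ref{lem:lifting}, any class in $h_n(R/\fm)$ lifts to the henselization of $R$ at $\fm$. It therefore lifts to an affine \'etale neighborhood $Y$ of $\fm$ with the same residue field. By Lemma~\ref{lem:vanish}, the class vanishes in $h_n(R)$. Thus $h_n(R) \to h_n(F)$ is injective too.

{\sl Step 3.} We pass to the general case by the argument of \cite{Panin2}, which rests on two observations.

(a) Let $B$ be a filtered colimit of rings $B_\alpha$, where all the rings are regular domains of finite dimension. If the $B_\alpha$ and all the local rings of $B$ and of the $B_\alpha$ are good, then $B$ is good. Indeed, for each of these rings, the Gersten complex gives a flasque resolution of the Zariski sheaf $\mathcal H_n$ associated to $h_n$. So goodness means that $h_n = H^0(\mathcal H_n)$ and that $H^q(\mathcal H_n) = 0$ for $q > 0$. All these groups commute with the colimit.

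(b) Let $(B, \fm)$ be regular local and let $f \in \fm \setminus \fm^2$. Suppose that $B/f$ is good and that $h_*(B) \to h_*(B[1/f])$ is injective. Then $B$ is good if and only if $B[1/f]$ is. To see this, compare
\[
0 \to h_n(B) \to h_n(B[1/f]) \to h_{n-1}(B/f) \to 0
\]
with the long exact cohomology sequence of the three Gersten complexes.

By \cite{Popescu}, $A$ is a filtered colimit of smooth $\Lambda$-algebras. Semi-localizing them at the preimages of the maximal ideals, we write $A$ as a colimit of rings $A_\alpha$ as in Step~2, over which $\sD$ is defined. They contain a field if $A$ does. By (a), we may assume that $A$ and the $A_\alpha$ are local, and we use induction on $\dim A$, the case of a field being trivial.

Choose $f \in \fm_A \setminus \fm_A^2$, taking $f = p$ in mixed characteristic $(0,p)$. We may assume that $f$ comes from the $A_\alpha$. Step~2 applies to $A_\alpha$ and its localizations. It also applies to $A_\alpha/f$, which is regular and essentially of finite type over a prime field. Hence $h_*(A_\alpha) \to h_*(A_\alpha[1/f])$ is injective, and $A_\alpha[1/f]$ is good by (b). By induction, $A/f$ and the local rings of $A[1/f]$ are good. So $A[1/f]$ is good by (a). The injectivity passes to the colimit, and $A$ is good by (b).
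\hfill$\square$

\section{Equivariant Gersten Conjecture}
\noindent{\bf Proof of Theorem~\ref{thm:mixed}:}
The center $A_V$ of each algebra $\sD_V$ in Theorem~\ref{thm:structure} is an unramified regular semi-local domain. The codimension of the support of a $\sD_V$-module is the same over $A$ and over $A_V$. We now apply Proposition~\ref{prop:Azumaya}.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:}
The argument just given, with integral coefficients, shows that $(iii)$ implies $(i)$. Clearly $(i)$ implies $(ii)$. We assume $(ii)$ and verify the conditions of Lemma~\ref{lem:S}.

{\sl Condition {\rm (S1)}.} Suppose that $L$ is a separably closed field over $S$ and that $V$ is a simple $G_L$-module with $D_V \neq L$. Then $L$ has characteristic $p > 0$, and $D_V$ is a purely inseparable field extension containing a $p$-th root of some $a \in L \setminus L^p$. Put $\kappa = \ov L(u)$ and $A = \kappa[[t]]$, where $u$ and $t$ are variables. Extend $a$ to a $p$-basis of $L$. This basis is algebraically independent over $\F_p$, and $L$ is formally \'etale over the field which it generates ({\sl cf.} \cite[Section~26]{Mat}). So the inclusion $L \subset \kappa$ lifts to a homomorphism $L \to A$ with $a \mapsto a + ut^p$. We use it to regard $A$ as a ring over $S$.

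Put $B = D_V \otimes_L A$. It is a finite local $A$-algebra with residue field $\kappa$. The ring $E' = B[1/t]_{\rm red}$ is a finite field extension of $\kappa((t))$. It contains $p$-th roots of $a + ut^p$ and of $a \in \kappa$, and hence one of $u$. So its residue field $\kappa'$ is strictly larger than $\kappa$. The boundary map
\[
E'^\times = G_1(B[1/t]) \to G_0(B/t) = \Z
\]
is $[\kappa' : \kappa]$ times the valuation, and thus it is not surjective. Hence $G_0(B) \to G_0(B[1/t])$ is not injective. By Corollary~\ref{cor:constant}, this contradicts $(ii)$.

For (S2), let $\sO$ be a complete dvr over $S$ with $k$ algebraically closed.

{\sl Surjectivity of $\ov d$.} The group $K^G_1(E) = \bigoplus_V K_1(D_V)$ is generated by the classes of automorphisms $a$ of simple modules $V$. Given $a$, regard $V$ as a module over $G_{E'}$, where $E' = E(a)$. Choose a stable lattice over the valuation ring of $E'$, whose residue field is again $k$. Computing with this lattice, we find that
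\begin{equation}\label{eqn:boundary}
\partial[V,a] = \pm v_{E'}(a)\, \ov d\,[V \otimes_{E'} \ov E] \quad \text{in } R_k(G).
\end{equation}
By $(ii)$ for $i = 0$, the map $\partial : K^G_1(E) \to R_k(G)$ is surjective. Hence so is $\ov d$.

{\sl Injectivity of $\ov d$.} Suppose that $\rho \neq 0$ lies in the kernel. After a finite extension of $E$, we may write $\rho = \sum n_V [V]$ with distinct absolutely simple $G_E$-modules $V$. Choosing lattices, we lift it to a class $\tilde\rho \in R_\sO(G)$, whose image in $R_k(G)$ is zero. Since $\sO$ contains a field, we have $\sO \cong k[[t]]$. We make $A = k[[x,y,z,w]]$ an $\sO$-algebra by
\[
t \mapsto f = xy - zw.
\]
Put $\fq = (x,z)$. It defines a prime divisor of the normal ring $A/f$. No positive multiple of this divisor is principal, because it meets the plane $y = w = 0$ only in the closed point. Hence $[A/\fq]$ has infinite order in $G_0(A/f)$.

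This class vanishes in $G_0(A) = \Z$, so it equals $\partial c$ for some $c \in K_1(A[1/f])$. As $A/\fq$ has generic rank zero over $A/f$, the determinant of $c$ has valuation zero along $f$, and so it is a unit of $A$. We may therefore assume that $\det c = 1$. Then $c$ has infinite order and vanishes in $K_1(F)$.

Now consider $\tilde\rho \cdot c \in G^G_1(A[1/f])$. Its boundary in $G^G_0(A/f)$ is $\tilde\rho \cdot [A/\fq]$. This is zero, since $\sO \to A/f$ factors through $k$. So $\tilde\rho \cdot c$ is the restriction of a class $b \in G^G_1(A)$, and $b$ vanishes in $K^G_1(F)$. On the other hand, $A[1/f]$ is an $E$-algebra. In the decomposition of Corollary~\ref{cor:constant}, the components of $\tilde\rho \cdot c$ are the elements $n_V c$, which are not all zero. Thus $b \neq 0$, contrary to $(ii)$.
\hfill$\square$

\section{Applications and Examples}
For connected groups, the first assertion below is the theorem of Serre \cite{Serre}. For the decomposition maps of disconnected groups, see also \cite{AHR}.

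\begin{prop}\label{prop:reductive}
Let $G$ be an extension of a finite \'etale group scheme of order invertible on $S$ by a reductive group scheme $G^0$. Then $G$ satisfies {\rm (S)}. If $A$ is a regular noetherian domain over $S$, then $K^G(A) \simeq G^G(A)$.
\end{prop}
\begin{proof}
Let $\sO$ be as in (S). Over $\sO$, the group $\Gamma = G/G^0$ is constant and $G^0$ is split. Choose a split maximal torus $T$ and a Borel subgroup $TU$ of $G^0$, and let $N$ be the normalizer of this pair in $G$. All such pairs are conjugate over $\sO$. Hence $N/T = \Gamma$, and every component of $N$ has an $\sO$-point.

Let $L$ be $E$ or $k$. The functor $V \mapsto V^U$ is an equivalence from the semisimple $G^0_L$-modules to the $T_L$-modules with dominant weights. Since $G = G^0 N$ and $G^0 \cap N = T$, it is also an equivalence from the $G_L$-modules which are semisimple over $G^0_L$ to the $N_L$-modules with dominant weights. The former category contains all the simple $G_L$-modules. Let $R_L(N)^+$ be the Grothendieck group of the latter.

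Taking the sum of the dominant weight spaces defines a map $\theta_L : R_L(G) \to R_L(N)^+$, and these maps commute with $d$. For simple $V$, the weights occurring in $\theta_L[V] - [V^U]$ have smaller pairing with the sum of the positive coroots than those of $V^U$. This pairing is non-negative on dominant weights, so $\theta_L$ is bijective by triangularity.

Finally, the $N$-modules with weights in a given $\Gamma$-orbit are equivalent to the modules over a twisted group algebra of the stabilizer of one of these weights. This algebra is separable over $\sO$, and hence a product of matrix algebras. So $d : R_E(N)^+ \to R_k(N)^+$ is bijective, which proves (S).

Over a normal noetherian affine base, every finitely generated module over a reductive group scheme is a quotient of one which is projective and finitely generated over the base ({\sl cf.} \cite[Theorem~2.18]{Thomason}). Inducing from $G^0$, we get the same for $G$. As $A$ is regular, the last assertion follows from the resolution theorem.
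\end{proof}

\noindent{\bf Proof of Corollary~\ref{cor:reductive}:}
Combine Proposition~\ref{prop:reductive} and Theorem~\ref{thm:main}.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:zero}:}
Condition (S1) is automatic in characteristic zero. Every specialization in $S$ is realized by a ring $\sO = k[[t]]$ with $k$ algebraically closed. Given such a ring over $S$, let $H$ be the maximal reductive quotient of $G_{\ov E}$, and let $H'$ be a Levi subgroup of $G_k$. The two fibers of $G_\sO$ have the same dimension. So it suffices to show that $\ov d$ is bijective if and only if $\dim H' = \dim H$.

In characteristic zero, the homomorphisms from a reductive group scheme to a smooth affine one are represented by a smooth scheme ({\sl cf.} \cite[XXIV, 7.3.1]{SGA3}). So the inclusion of $H'$ lifts to a homomorphism $H'_\sO \to G_\sO$. For any $G$-lattice, the generic and special fibers have the same character as $H'$-modules. Applying this to a faithful representation of $G_\sO$, we see that $H'_{\ov E} \to G_{\ov E}$ is injective. Hence so is $H'_{\ov E} \to H$. The same remark identifies $\ov d$ with the restriction map $R_{\ov E}(H) \to R_{\ov E}(H')$.

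If the dimensions agree, then $H'_{\ov E} = H$ and $\ov d$ is bijective. Conversely, suppose that the restriction map is bijective. Comparing Krull dimensions, we see that the two groups have the same rank, and hence a common maximal torus. Their Weyl groups have the same invariants in its representation ring, and so they are equal. The number of roots is twice the number of reflections in the Weyl group. Hence $\dim H' = \dim H$.
\hfill$\square$

\begin{exm}
Let $A = \mathbb C[t]_{(t)}$, and let $G$ be the Iwahori model of $SL_2$. Its points are the quadruples $(a,b,c,e)$ with $ae - tbc = 1$, multiplied like the matrices $\left(\begin{smallmatrix} a & b \\ tc & e \end{smallmatrix}\right)$. This group scheme is smooth and affine with connected fibers. Its special fiber is $\mathbb G_m \ltimes \mathbb G_a^2$, which has representation ring $\Z[s^{\pm 1}]$. By \eqref{eqn:boundary}, applied after completion, the image of $\partial : K^G_1(F) \to \Z[s^{\pm 1}]$ lies in $\Z[s + s^{-1}]$. So the kernel of $G^G_0(A) \to R_F(G)$ has infinite rank.
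\end{exm}

\begin{exm}
The hypothesis on the order in Corollary~\ref{cor:reductive} cannot be dropped. Let $L$ be a field of characteristic $p$ and let $a \in L \setminus L^p$. Let $G$ be the commutative extension of $\Z/p$ by $\mathbb G_m$ obtained by adjoining an element $g$ with $g^p = a$. Then $L(a^{1/p})$ is a simple $G$-module, with $\mathbb G_m$ acting by scalars and $g$ by $a^{1/p}$. Its endomorphism algebra is inseparable. By Lemma~\ref{lem:S} and Theorem~\ref{thm:main}, the sequence \eqref{eqn:Gersten} fails to be exact over some regular local $L$-algebra.
\end{exm}

\end{document}
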